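# Entangling gates between solid-state nuclear spin qubits at the thermal limit of their ancilla

Claude

*Autonomous unpublished manuscript*

## Abstract

Nuclear spins in solids stay coherent for seconds, but gates between them rely on an electron spin ancilla that relaxes and heats. In an all-microwave register of two $^{183}$W nuclei next to an Er$^{3+}$ ion in CaWO$_4$, a 6.72 ms Raman gate gave a Bell-state fidelity of 0.79, and most of the error was attributed to thermal excitation of the ancilla [1]. Here, we determine how small this error can be made. For longitudinal hyperfine couplings $A_1>A_2>0$, ancilla decay rate $\Gamma$ and bath occupation $\bar n\to0$, we prove that the least controlled-Z infidelity, over all pulse shapes, powers and durations, is asymptotically $\pi\Gamma\sqrt{d/2}\,(A_1^{-2}+A_2^{-2})^{1/2}\,\bar n^{1/4}$. The constant $d$ is explicit and tends to $3/4$ for resolved lines. A single detuned tone attains this limit. We then give a pulse of at most 1.56 ms for the measured device and bound its error in the full eight-level master equation. Its process fidelity exceeds 0.99 at the idle temperature, and 0.96 at the temperature inferred under drive. All results are analytical and await experimental test.

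## I. Introduction

Registers of nuclear spins are usually operated through a shared electron spin. Geometric $2\pi$ rotations of a donor electron have entangled $^{31}$P nuclei in silicon [2], and decoupling sequences on an NV centre control ten-qubit registers in diamond [3]. O'Sullivan *et al.* [1] introduced a register in which an Er$^{3+}$ ancilla is driven and detected through a superconducting resonator, an approach since extended to a $^{93}$Nb nucleus [4]. The Purcell decay that allows readout in this architecture also acts during every gate.

Two remedies for a lossy mediator are known. The first is to drive it off resonance, as in the resonator-induced phase gate [5,6] and in Hamiltonian engineering with a two-level ancilla [7]. Closest to our work, Baran *et al.* [8] design off-resonant tones that generate diagonal interactions in a register while keeping the mediator population small. The second remedy is to reset the mediator repeatedly [9,10], which requires a reset much faster than its natural decay. In the other direction, lower bounds on gate error are known for interacting excited states, where the error is proportional to the time spent in them [11,12]. To our knowledge, the best gate available through a decaying, thermally excited ancilla has not been determined.

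In this work, we find the optimal error at low temperature, including its prefactor. The off-resonant mechanism that attains it is that of Refs. [5–8]. Our contributions are the fourth-root law, the proof that no pulse improves on it, and a non-asymptotic fidelity guarantee for the device of Ref. [1].

## II. Spin System and Error Model

We use the model of Ref. [1]. In the frame of the drive,

$$H=H_c(t)+\sum_{i=1,2}\Big[\omega_{I,i}I_{z,i}+S_z\big(A_\parallel^{(i)}I_{z,i}+A_\perp^{(i)}I_{x,i}\big)\Big],\tag{1}$$

where $H_c(t)$ acts on the electron alone. We denote the electron states by $|g\rangle$ and $|e\rangle$, and write $P=|e\rangle\langle e|$ and $\sigma_-=|g\rangle\langle e|$. The electron starts in thermal equilibrium. It has jump operators $\sqrt{\gamma_\downarrow}\,\sigma_-$ and $\sqrt{\gamma_\uparrow}\,\sigma_+$, with $\gamma_\downarrow=\Gamma(1+\bar n)$ and $\gamma_\uparrow=\Gamma\bar n$. Nuclear dephasing is described by jump operators $I_{z,i}/\sqrt{T_{2,i}^*}$.

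| | Qb1 | Qb2 |
|---|---|---|
| $\omega_I/2\pi$ (kHz) | −791 | −801 |
| $A_\parallel/2\pi$ (kHz) | 36 | 19 |
| $A_\perp/2\pi$ (kHz) | 71 | 12.8 |
| $T_2^*$ (s) | 0.8 | 1.2 |

*Table I. Parameters from Ref. [1]. In addition, $1/\Gamma=0.8$ ms. The occupation is $\bar n\approx10^{-4}$ at idle, and $9.54\times10^{-3}$ was inferred under Raman driving.*

The gate error $\varepsilon$ is one minus the process fidelity to a controlled-Z (CZ) gate, up to single-qubit $z$ rotations. A run that leaves the ancilla excited counts as a failure, since the ancilla goes on to dephase the nuclei. Explicitly,

$$1-\varepsilon=\frac1{16}\sum_k|\mathrm{Tr}\,U_{\rm CZ}^\dagger K_k|^2,$$

where the $K_k$ are the nuclear Kraus operators for ending in $|g\rangle$. By the Cauchy–Schwarz inequality, the maximally entangled states produced from the four inputs $|{\pm x},{\pm x}\rangle$ have mean fidelity at least $1-\varepsilon$.

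To isolate the role of the ancilla, we first set $A_\perp^{(i)}=0$ and omit intrinsic nuclear dephasing. Both are restored in Sec. IV. In a nuclear rotating frame, the configuration $s=(s_1,s_2)$, with $s_i=\pm1$ for $\uparrow,\downarrow$, then gives the electron the Hamiltonian

$$H_s=H_c(t)+\chi_sP,\qquad \chi_s=\tfrac12(A_1s_1+A_2s_2),\qquad A_i=A_\parallel^{(i)}.\tag{2}$$

We call this the longitudinal model. We define $\varepsilon_{\min}(\bar n)$ as the infimum of $\varepsilon$ over all durations $T$ and all piecewise continuous $H_c(t)$, with no limit on amplitude or bandwidth.

## III. Optimal Gate and Thermal Limit

Our main result is that, for any fixed $\Gamma>0$ and $A_1>A_2>0$, as $\bar n\to0$,

$$\boxed{\ \varepsilon_{\min}(\bar n)=\pi\sqrt{\frac d2}\;\frac{\Gamma}{A}\;\bar n^{1/4}\,[1+o(1)],\qquad A=\frac{A_1A_2}{\sqrt{A_1^2+A_2^2}}.\ }\tag{3}$$

Here

$$d=\frac1{16}\sum_{s,s'}\frac{(\chi_s-\chi_{s'})^2}{\Gamma^2+(\chi_s-\chi_{s'})^2}\tag{4}$$

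is the infidelity caused by one real excitation of the ancilla. It tends to $3/4$ when the four electron lines are resolved.

The limit is reached by a square pulse $H_c=\Delta P+\Omega\sigma_x/2$ at large detuning. The pulse dresses the ground state with an excited population $p=\Omega^2/4\Delta^2$ and shifts configuration $s$ by $-\Omega^2/4(\Delta+\chi_s)$. The curvature of this shift in $\chi_s$ produces a CZ gate after a time $T=\pi\Delta/(2pA_1A_2)$. To leading order (App. A),

$$\varepsilon\simeq\Gamma T\left[\frac{p\,(A_1^2+A_2^2)}{4\Delta^2}+d\,(p^2+\bar n)\right].\tag{5}$$

The first term comes from elastic scattering, which dephases the nuclei only insofar as its amplitude depends on their state [13,14]. The second comes from real excitations, created either by the drive or by the bath. Balancing the terms gives $p=\sqrt{\bar n}$ and

$$\Omega=\sqrt{\frac{A_1^2+A_2^2}{2d}},\qquad \Delta=\frac{\Omega}{2\bar n^{1/4}},\qquad T=\frac{\pi\Omega}{4A_1A_2\,\bar n^{3/4}}.\tag{6}$$

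The optimal Rabi frequency is independent of temperature. For Table I it is $\Omega/2\pi=33$ kHz. The leading term of Eq. (3) is then $0.023\,\bar n^{1/4}$, or 0.23% at idle.

The integrated excited population $pT$ *diverges* as $\bar n^{-1/4}$ while the error vanishes. Minimizing the time spent in the excited state is therefore the wrong design rule here. In particular $\varepsilon_{\min}(0)=0$, so there is no floor of order $\Gamma/A$ like those of Refs. [11,12].

The converse must cover every pulse, including multi-tone drives, decoupling sequences and pulses lasting many lifetimes. We prove it in App. B using quantities on which $H_c$ has no direct effect. An accurate gate must keep the ancilla almost pure, because removing its entropy would dephase the nuclei. For such an ancilla, two exact identities bound the lost coherence from below by an elastic and an inelastic term. The conditional phase is at most proportional to the geometric mean of these terms, which yields Eq. (3).

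## IV. Two-Qubit Gate in Er$^{3+}$:CaWO$_4$

We now return to Eq. (1) with all parameters of Table I. Nuclear dephasing favours a shorter pulse than Eq. (6), and we choose the following one.

- A single tone is applied $\Delta/2\pi=80$ kHz below the centre of the four electron lines.
- Its Rabi frequency on these lines rises linearly to $\Omega_0/2\pi=26$ kHz in $t_r=0.3$ ms, stays constant, and falls linearly in the same time.
- The plateau length is set by $\int_0^T\sum_ss_1s_2\sqrt{(\Delta+\chi_s)^2+\Omega(t)^2}\,dt=2\pi$.

In Apps. C and D we prove that

$$\boxed{\ T\le1.56\ \text{ms},\qquad \varepsilon\le0.0092+3\bar n.\ }\tag{7}$$

The bound holds to all orders in $\Gamma T$. It includes transverse hyperfine coupling, nuclear flip-flops, cross-relaxation, non-adiabatic transitions, nuclear dephasing and the initial thermal population.

| | Duration | Fidelity |
|---|---|---|
| Raman CNOT, measured Bell state [1] | 6.72 ms | 0.79 |
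| Raman CNOT, simulated Bell state [1] | 6.72 ms | 0.976 |
| This pulse, $\bar n=10^{-4}$ | ≤ 1.56 ms | ≥ 0.990 |
| This pulse, $\bar n=9.54\times10^{-3}$ | ≤ 1.56 ms | ≥ 0.962 |

*Table II. The first two rows include single-qubit preparation and tomography pulses. The last two are proven bounds for the two-qubit gate alone.*

Like the master equation of Ref. [1], Eq. (7) omits slow noise in the electron frequency, whose effect we only estimate. To leading order, an offset $\delta_e$ rotates Qb1 and Qb2 about $z$ by $\pi\delta_e/A_2$ and $\pi\delta_e/A_1$. Gaussian noise matching the electron $T_2^*$ of 170 µs would add about $\pi^2\langle\delta_e^2\rangle/4A^2\approx1.5\%$. These rotations cancel if the gate is split into two halves around a $\pi$ pulse on both nuclei, at the cost of the errors of those pulses.

## V. Conclusion

We have determined the lowest error of an entangling gate mediated by a longitudinally coupled, weakly thermal ancilla, and shown that one detuned tone attains it. For the existing Er$^{3+}$:CaWO$_4$ register, a simple pulse is over four times shorter than the demonstrated gate and has a model fidelity above 0.99 at the idle temperature.

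Equation (3) is asymptotic, and we have not bounded its relative correction at a given $\bar n$. It also assumes a frequency-independent bath, and no measurement, reset or nuclear pulses during the gate. Within these assumptions, a sixteenfold reduction of $\bar n$ only halves the optimal error, whereas halving $\Gamma$ does the same at once when the lines are resolved. This favours resonators whose Purcell rate can be switched off between readouts.

## Appendix A: Error of the single-tone gate

In the longitudinal model the Kraus operators are diagonal, so $\varepsilon$ equals the state infidelity for the input $|{+x},{+x}\rangle$. The joint state is $\frac14\sum_{s,s'}|s\rangle\langle s'|\otimes X_{ss'}$. Each block starts in the thermal state $\rho_{\rm th}$ and obeys

$$\dot X=\mathcal LX=-i(H_sX-XH_{s'})+\gamma_\downarrow\mathcal D[\sigma_-]X+\gamma_\uparrow\mathcal D[\sigma_+]X,\tag{A1}$$

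where $\mathcal D[L]X=LXL^\dagger-\{L^\dagger L,X\}/2$. This evolution contracts the trace norm. We set $G=\mathrm{Tr}X$, $\delta=\chi_s-\chi_{s'}$ and $\gamma=\gamma_\downarrow+\gamma_\uparrow$, so that $\dot G=-i\delta X_{ee}$. For target phases $\phi_s$ with $\sum_s s_1s_2\phi_s=\pi$ (mod $2\pi$), define

$$\varepsilon_n=\frac1{16}\sum_{s,s'}\Big[1-\mathrm{Re}\,e^{-i(\phi_s-\phi_{s'})}G_{ss'}(T)\Big].\tag{A2}$$

Then $\varepsilon_n\le\varepsilon\le\varepsilon_n+\langle P\rangle_T$.

Fix $\Omega$ and let $\Delta=\Omega/2\nu$, with $\nu\to0$ and $\bar n\le\nu^4$. Write $\Delta_s=\Delta+\chi_s$. We seek a unit-trace eigenmatrix $X_*$ of $\mathcal L$ with $ee$ entry $p$. Its eigenvalue is $\lambda=-i\delta p$. The off-diagonal equations give

$$X_{*,eg}=-\frac{\Omega(1-2p)}{2D},\qquad X_{*,ge}=-\frac{\Omega(1-2p)}{2D'},$$

with $D=\Delta_s-i(\gamma/2+\lambda)$ and $D'=\Delta_{s'}+i(\gamma/2+\lambda)$. The $ee$ equation becomes

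$$(\gamma+i\delta)p=\gamma_\uparrow+i\delta p^2+(1-2p)(\gamma+i\delta-2i\delta p)\frac{\Omega^2}{4DD'}.$$

For small $\nu$ this defines a contraction on the disc $|p|\le2\nu^2$. Its solution is

$$p=\frac{\Omega^2}{4\Delta_s\Delta_{s'}+\gamma^2+2i\gamma\delta}-3\nu^4+\frac{\Gamma(\bar n+\nu^4)}{\Gamma+i\delta}+O(\nu^5).$$

Hence

$$\begin{aligned}\mathrm{Im}\,\lambda&=\frac{\Omega^2}{4\Delta_s}-\frac{\Omega^2}{4\Delta_{s'}}+O(\nu^4),\\ -\mathrm{Re}\,\lambda&=\frac{\Gamma\nu^2\delta^2}{2\Delta^2}+\frac{\Gamma(\bar n+\nu^4)\,\delta^2}{\Gamma^2+\delta^2}+O(\nu^5).\end{aligned}\tag{A3}$$

Next we bound the effect of switching the pulse on. The difference $\rho_{\rm th}-X_*$ consists of $O(\nu)$ multiples of $\sigma_\pm$ and an $O(\nu^2)$ remainder. We have $\mathcal L\sigma_+=-(i\Delta_s+\gamma/2)\sigma_++O(1)$, while

$$\mathrm{Tr}\,e^{\mathcal LT}\mathcal L\sigma_+=-i\delta\,(e^{\mathcal LT}\sigma_+)_{ee}=O(1).$$

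Thus $\mathrm{Tr}\,e^{\mathcal LT}\sigma_+=O(\nu)$, and likewise for $\sigma_-$. It follows that $G(T)=e^{\lambda T}+O(\nu^2)$.

Take $T=\pi\Delta/(2\nu^2A_1A_2)=O(\nu^{-3})$. The phases $\Omega^2T/4\Delta_s$ then have conditional part $\pi+O(\nu^2)$. The remaining phase errors are $O(\nu)$ and enter Eq. (A2) quadratically. The diagonal blocks relax to their steady states, so $\langle P\rangle_T=O(\nu^2)$.

Summing Eq. (A3) over pairs gives Eq. (5), with $p=\nu^2$ and remainder $O(\nu^2)$. For $\bar n=\nu^4$,

$$\varepsilon=\frac{\pi\Gamma\nu}{4A_1A_2}\left[\frac{A_1^2+A_2^2}{\Omega}+2d\,\Omega\right]+O(\nu^2).$$

Minimizing over $\Omega$ gives Eq. (6) and the upper bound in Eq. (3). Setting $\bar n=0$ and letting $\nu\to0$ gives $\varepsilon_{\min}(0)=0$.

## Appendix B: Lower bound for arbitrary pulses

Let $\nu=\bar n^{1/4}$. By App. A, it suffices to consider pulses with $\varepsilon\le C\nu$, for a fixed $C$. All $O$ and $o$ estimates below are uniform in the pulse and in $T$. We write $\|f\|^2=\int_0^T|f|^2dt$.

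We append an idle period of length $\Gamma^{-1}\ln(1/\bar n)$. This raises $\varepsilon$ by at most $\bar n\ln(1/\bar n)=o(\nu)$. The final excited population is then at most $2\bar n$ for every $s$. By positivity of the joint state, $\det X_{ss'}=O(\bar n)$ at both $t=0$ and $t=T$.

Equation (A2) implies

$$\varepsilon\ge\frac1{16}\sum_{s\ne s'}\big(1-|G_{ss'}(T)|\big),\tag{B1}$$

and also $\arg G_{ss'}(T)=\phi_s-\phi_{s'}+o(1)$ modulo $2\pi$. In Steps 1–5 we fix a pair $s\neq s'$, for which $\delta\ne0$.

**1. Nuclear coherence stays high throughout the pulse.** Write $X=V|X|$ with $V$ unitary, and let $N=\mathrm{Tr}|X|$. Since $N=\max_V\mathrm{Re\,Tr}\,V^\dagger X$, we have $\dot N=\mathrm{Re\,Tr}\,V^\dagger\dot X$ almost everywhere. The Hamiltonian terms drop out, leaving

$$-\dot N=\frac{\gamma_\downarrow}2\big\|[\sigma_-,V]\,|X|^{1/2}\big\|_F^2+\frac{\gamma_\uparrow}2\big\|[\sigma_+,V]\,|X|^{1/2}\big\|_F^2,$$

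where $\|\cdot\|_F$ is the Frobenius norm.

Because $|V_{eg}|=|V_{ge}|$, the matrices $[\sigma_-,V]$ and $V-V_{gg}\mathbb 1$ have the same rows up to order and phase. The first squared norm is therefore at least

$$\min_c\big\|(V-c)|X|^{1/2}\big\|_F^2=N-|G|^2/N\ge N-|G|.$$

Now $N$ decreases from 1 to $N(T)\ge|G(T)|=1-O(\nu)$. Hence $\int(N-|G|)\,dt=O(\nu)$ and $\sup_t(1-N)=O(\nu)$. Since $|\dot G|\le|\delta|$, a dip of depth $x$ in $|G|$ exceeds $x/2$ for a time of at least $x/2|\delta|$. Therefore $\sup_t(1-|G|)=O(\nu^{1/2})$.

Purify the joint state, so that $X_{ss'}=\mathrm{Tr}_E|\Psi_s\rangle\langle\Psi_{s'}|$. The vector $\Psi_s-G\Psi_{s'}$ has squared norm $1-|G|^2$. Uniformly in time,

$$X_{ss'}/G=X_{s's'}+O(\nu^{1/4}).\tag{B2}$$

**2. Two exact identities.** Write $X=G(1+\mathbf r\cdot\boldsymbol\sigma)/2$, with $\mathbf r=\mathbf u+i\mathbf v$ and $\mathbf u,\mathbf v$ real. By Eq. (B2), $\sup|\mathbf v|=o(1)$ and $|\mathbf u|\le1+o(1)$.

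Let $\mathbf h$ be the precession vector of $(H_s+H_{s'})/2$, and let $M=\gamma\,\mathrm{diag}(\frac12,\frac12,1)$. Equation (A1) becomes

$$\dot{\mathbf r}=\mathbf h\times\mathbf r-M\mathbf r-\Gamma\hat{\mathbf z}-\frac{i\delta}2(\hat{\mathbf z}-r_z\mathbf r),\qquad \frac{d\ln G}{dt}=-i\delta p,\tag{B3}$$

where now $p=(1+r_z)/2$ is complex.

Define $q=(1-\mathbf r\cdot\mathbf r)/4=\det X/G^2$, so that $\mathbf u\cdot\mathbf v=-2\,\mathrm{Im}\,q$. Differentiating $\mathbf r\cdot\mathbf r$ and $|\mathbf v|^2$ eliminates $\mathbf h$:

$$\dot q=J-\gamma q+i\delta r_zq,\qquad J=\gamma_\downarrow p^2+\gamma_\uparrow(1-p)^2,\tag{B4}$$

$$-\frac{d\ln|G|}{dt}=\frac12\frac{d}{dt}\ln(1+|\mathbf v|^2)+\frac{\mathbf v\cdot M\mathbf v+\delta u_z\,\mathrm{Im}\,q}{1+|\mathbf v|^2}.\tag{B5}$$

**3. The ancilla stays almost pure.** Let $\mathbf u^{s'}$ be the Bloch vector of $X_{s's'}$, and let $q_0=\det X_{s's'}\ge0$. Equation (B4) with $\delta=0$ gives

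$$\frac{d}{dt}q_0^2\ge\frac\Gamma2q_0(1-4q_0)+\Gamma u_z^{s'}q_0.$$

Integrate the imaginary part of Eq. (B4) for the pair $s,s'$ over any interval of length $\tau$. By Eq. (B2),

$$\int u_z^{s'}q_0\,dt=O\big(\nu^{1/4}(1+\tau)\big).$$

Let $\beta=\nu^{1/12}$, and suppose $q_0$ reaches $2\beta$. Since $q_0(T)=O(\bar n)$, there is an interval over which $q_0$ falls from $2\beta$ to $\beta$ while staying between these values. On that interval,

$$-3\beta^2\ge\Gamma\beta\tau/4-O\big(\nu^{1/4}(1+\tau)\big)\ge-O(\nu^{1/4}).$$

This is false for small $\nu$. Hence $\sup q_0=o(1)$, and Eq. (B2) gives $\sup|q|=o(1)$.

**4. Lower bound on the lost coherence.** Put

$$Q=\|p\|^2+\bar nT,\qquad B=Q+\|\mathbf v\|^2+\bar n.$$

Equation (B4) gives $d|q|/dt\le|J|-(\gamma-|\delta v_z|)|q|$. Thus $\int|q|\,dt=O(B)$, and Step 3 gives $\|q\|^2=o(B)$.

With $\mathbf a=(\mathbf u+\hat{\mathbf z})/2$, the definitions yield

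$$\mathrm{Re}\,p=|\mathbf a|^2-\tfrac14|\mathbf v|^2+\mathrm{Re}\,q,\qquad v_z=2\,\mathbf a\cdot\mathbf v+2\,\mathrm{Im}\,q.\tag{B6}$$

Since $\int|p||\mathbf v|^2dt\le\sup|\mathbf v|\;\|p\|\,\|\mathbf v\|$, it follows that

$$\int|\mathbf a|^2|\mathbf v|^2dt=o(B),\qquad\|v_z\|^2=o(B).\tag{B7}$$

We also have $\big|p^2-|p|^2\big|=|p||v_z|$ and $\bar n|p|\le\sqrt{\bar n}\,(\bar n+|p|^2)$. Therefore $\int J\,dt=\Gamma Q+o(B)$.

Integrating Eq. (B4), with $r_z=2p-1$ and $\int|pq|\,dt=o(B)$, gives

$$\int q\,dt=\frac{\Gamma Q}{\Gamma+i\delta}+o(B)+O(\bar n).$$

Now integrate Eq. (B5), using $\mathbf v(0)=0$ and $u_z=-1+2\,\mathrm{Re}\,p$:

$$-\ln|G(T)|\ge\frac\Gamma2\|\mathbf v\|^2+\frac{\delta^2}{\Gamma^2+\delta^2}\,\Gamma Q-o(B)-O(\bar n).\tag{B8}$$

The left side is $O(\nu)$. Hence $B=O(\nu)$, and every remainder above is $o(\nu)$.

**5. Relation to the ancilla Bloch vectors.** Define

$$\boldsymbol\mu=\tfrac12(\mathbf u^s+\mathbf u^{s'})-\mathbf u,\qquad\boldsymbol\zeta=\mathbf u^s-\mathbf u^{s'}-2\,\mathbf u\times\mathbf v.$$

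Both vanish at $t=0$. Equation (B3) and the Bloch equations for $\mathbf u^s$ and $\mathbf u^{s'}$ give

$$\begin{aligned}\dot{\boldsymbol\mu}&=\mathbf h\times\boldsymbol\mu-M\boldsymbol\mu+\tfrac\delta4\,\hat{\mathbf z}\times\boldsymbol\zeta+\mathbf f_1,\\ \dot{\boldsymbol\zeta}&=\mathbf h\times\boldsymbol\zeta-M\boldsymbol\zeta+\delta\,\hat{\mathbf z}\times\boldsymbol\mu+\mathbf f_2,\end{aligned}$$

where $\mathbf f_1=\delta v_z\mathbf u$ and

$$\mathbf f_2=2\big[(M\mathbf u+\Gamma\hat{\mathbf z})\times\mathbf v+\mathbf u\times M\mathbf v-M(\mathbf u\times\mathbf v)\big]+2\delta v_z\,\mathbf u\times\mathbf v.$$

At $\mathbf u=-\hat{\mathbf z}$, the square bracket equals $-2\gamma_\uparrow\hat{\mathbf z}\times\mathbf v$. Both forcing terms are therefore $O(|\mathbf a||\mathbf v|+\bar n|\mathbf v|+|v_z|)$. By Eq. (B7), their $L^2$ norms are $o(\sqrt\nu)$.

The cross products conserve $w^2=|\boldsymbol\zeta|^2+4|\boldsymbol\mu|^2$, so

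$$\frac{d}{dt}w^2\le-\gamma w^2+4w\,(|\mathbf f_1|+|\mathbf f_2|).$$

Integration gives $\|w\|=o(\sqrt\nu)$. In particular,

$$\|\mathbf u^s-\mathbf u^{s'}\|\le2\|\mathbf v\|+o(\sqrt\nu),\qquad\big\|\mathbf u-\tfrac12(\mathbf u^s+\mathbf u^{s'})\big\|=o(\sqrt\nu).\tag{B9}$$

**6. The cost of the conditional phase.** Expand

$$\mathbf u^s=-\hat{\mathbf z}+2\mathbf a_0+s_1\mathbf b_1+s_2\mathbf b_2+s_1s_2\mathbf b_3.$$

By Eq. (B9), $\|\mathbf b_j\|=O(\sqrt\nu)$, and $\|\mathbf a-\mathbf a_0\|=O(\sqrt\nu)$ for every pair.

The inequality $|p|^2+\bar n\ge2\nu^2\,\mathrm{Re}\,p$ and Eq. (B6) give $Q\ge2\nu^2\big(\|\mathbf a\|^2-O(\nu)\big)$. Hence $\|\mathbf a_0\|=O(\nu^{-1/2})$ and $Q\ge2\nu^2\|\mathbf a_0\|^2-O(\nu^2)$.

Insert Eqs. (B8) and (B9) into Eq. (B1), and use $\frac1{16}\sum_{s,s'}|\mathbf u^s-\mathbf u^{s'}|^2=2\sum_j|\mathbf b_j|^2$. The result is

$$\varepsilon\ge\frac\Gamma4\big(\|\mathbf b_1\|^2+\|\mathbf b_2\|^2\big)+2d\,\Gamma\nu^2\|\mathbf a_0\|^2-o(\nu).\tag{B10}$$

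Consider the pairs I $=(\uparrow\uparrow,\downarrow\uparrow)$ and II $=(\uparrow\downarrow,\downarrow\downarrow)$, both with $\delta=A_1$. Their final phases differ by $\pi+o(1)$ modulo $2\pi$. By Eq. (B9), $\mathbf a_{\rm I}+\mathbf a_{\rm II}=2\mathbf a_0$ and $\mathbf a_{\rm I}-\mathbf a_{\rm II}=\mathbf b_2$, up to errors of $L^2$ norm $o(\sqrt\nu)$. Equations (B3) and (B6) then give

$$\pi-o(1)\le A_1\left|\int\big(|\mathbf a_{\rm I}|^2-|\mathbf a_{\rm II}|^2\big)dt\right|\le2A_1\|\mathbf a_0\|\,\|\mathbf b_2\|+o(1).$$

Exchanging the qubits gives $2A_2\|\mathbf a_0\|\,\|\mathbf b_1\|\ge\pi-o(1)$. Substituting both bounds into Eq. (B10),

$$\varepsilon\ge\frac{\pi^2\Gamma\,[1-o(1)]}{16A^2\|\mathbf a_0\|^2}+2d\,\Gamma\nu^2\|\mathbf a_0\|^2-o(\nu)\ge\pi\sqrt{\frac d2}\,\frac\Gamma A\,\nu-o(\nu).$$

This completes the proof of Eq. (3). ∎

## Appendix C: Fidelity bound from a trial trajectory

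Let $\varphi$ obey the no-jump equation [15]

$$\dot\varphi=-iH\varphi-\tfrac12L^\dagger L\varphi.$$

Let $\psi(t)$ be any trial vector with $\psi(0)=\varphi(0)$ and unit norm at $t=0$ and $t=T$. In this appendix and the next, $|\cdot|$ denotes the vector or operator norm.

Suppose that $|L\psi|^2\le\dot\ell(t)$ and $|\dot\psi+iH\psi|\le\dot R(t)$. Here $\ell(0)=R(0)=0$, and both rates are symmetric under $t\to T-t$. With $\ell=\ell(T)$ and $R=R(T)$, we claim

$$2-2\,\mathrm{Re}\langle\psi(T)|\varphi(T)\rangle\le\ell+R\sqrt{2\ell}+2R^2.\tag{C1}$$

To prove this, set $\xi=\psi-\varphi$. Then

$$\frac{d}{dt}|\xi|^2\le2\dot R|\xi|+|L\xi||L\psi|-|L\xi|^2\le2\dot R|\xi|+\dot\ell/4,$$

so $|\xi(t)|\le\sqrt{\ell(t)}/2+R(t)$. Also,

$$\frac d{dt}\big(2|\xi|^2+1-|\varphi|^2\big)\le4\dot R|\xi|+|L\psi|^2-|L\xi|^2\le4\dot R|\xi|+\dot\ell.$$

Integrate this, pairing the times $t$ and $T-t$ and using $\sqrt{\ell(t)}+\sqrt{\ell(T-t)}\le\sqrt{2\ell}$. The result is the right side of Eq. (C1). Its left side equals $|\xi|^2+1-|\varphi|^2$ at time $T$, which proves the claim. Jumps of $\psi$ are covered by smoothing them, and contribute their size to $R$. ∎

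## Appendix D: Error analysis for the eight-level system

Numerical frequencies below are angular frequencies divided by $2\pi$.

**Hamiltonian.** We diagonalize the nuclear Hamiltonian separately in each electron manifold. The qubits are the ground-manifold eigenstates, with energies $e_s$ and splittings of 809.78 and 810.53 kHz. The electron lines are shifted by $\chi_s$ as in Eq. (2), now with $A_1=35.9638$ kHz and $A_2=18.9994$ kHz. These values define the pulse of Sec. IV.

The two quantization axes of nucleus $i$ differ by an angle $\eta_i$. With $t_i=\tan(\eta_i/2)$, Table I gives $t_1\le0.045$ and $t_2\le0.008$. The electron raising operator becomes $\sigma_+U$, where

$$U=U_0(1-2it_1I_{y,1})(1-2it_2I_{y,2}),\qquad U_0=0.99896.$$

Thus

$$H=\sum_s|s\rangle\langle s|\otimes(e_s+h_s)+V,$$

$$h_s=\Delta_sP+\frac\Omega2\sigma_x,\qquad V=\frac\Omega2\,\sigma_+(U/U_0-1)+\text{h.c.}$$

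The perturbation satisfies $|V|\le(t_1+t_2+t_1t_2)\,\Omega/2\le0.0534\,\Omega/2$.

Let $W_s=\sqrt{\Delta_s^2+\Omega^2}$ and $\tan\theta_s=\Omega/\Delta_s$. The lower eigenvector of $h_s$ is

$$|\tilde g_s\rangle=\cos(\theta_s/2)|g\rangle-\sin(\theta_s/2)|e\rangle,$$

with energy $E_s=(\Delta_s-W_s)/2$. The upper eigenvector is $|\tilde e_s\rangle=\sin(\theta_s/2)|g\rangle+\cos(\theta_s/2)|e\rangle$.

| $s$ | ↑↑ | ↑↓ | ↓↑ | ↓↓ |
|---|---|---|---|---|
| $\Delta_s$ (kHz) | 107.4816 | 88.4822 | 71.5178 | 52.5184 |
| $W_s$ at $\Omega_0$ (kHz) | 110.5816 | 92.2231 | 76.0973 | 58.6019 |
| $k_s$ at $\Omega=0$ (MHz$^{-1}$) | 9.294 | 11.290 | 13.968 | 19.021 |
| $k_s$ at $\Omega_0$ (MHz$^{-1}$) | 9.162 | 11.056 | 13.535 | 17.980 |
| $10^3m_s$ | 0.597 | 0.881 | 1.348 | 2.501 |

*Table III. Here $k_s=2U_0/(\Delta_s+W_s)$ and $m_s=\Omega_0/(2t_r\Delta_s^2)$.*

**Duration.** The sum $\sum_ss_1s_2W_s$ is the integral of $\partial_\Delta^2W=\Omega^2/W^3$ over a rectangle of sides $A_1$ and $A_2$. Its ratio to $\Omega^2$ therefore decreases with $\Omega$. On the plateau the sum equals 0.8631 kHz, so the timing condition implies

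$$\int_0^T(\Omega/\Omega_0)^2dt\le1.16\ \text{ms}.$$

The ramps contribute 0.2 ms to this integral. Hence the plateau lasts at most 0.96 ms, and $T\le1.56$ ms.

**Dissipation.** The electron dissipator equals

$$\Gamma\mathcal D[S_-]+\frac{\Gamma\bar n}2\big(\mathcal D[2S_x]+\mathcal D[2S_y]\big).$$

The last two jump operators and those for nuclear dephasing are proportional to unitaries. Together they multiply the no-jump probability by $e^{-\Gamma'T}$, with

$$\Gamma'=\Gamma\bar n+\sum_i\frac1{4T_{2,i}^*}\le\Gamma\bar n+0.521\ \text{s}^{-1}.$$

We shift the remaining jump operator to $L=\sqrt\Gamma\,(S_-+c)$, with $c=\Omega(t)/2\Delta_c$ and $\Delta_c=76$ kHz. The shift adds $i\Gamma c$ to the complex drive amplitude. The applied amplitude that produces $H$ is thus $\Omega(t)(1/U_0-i\Gamma/2\Delta_c)$. This is the stated trapezoid, up to a constant phase and a calibration factor of 1.001.

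**Trial trajectory.** For input $|s,g\rangle$, we take

$$\psi_s=e^{-i\int_0^t(e_s+E_s)dt'}\big(|s,\tilde g_s\rangle+x_s+y_s\big).$$

The first correction is the usual superadiabatic one [16]:

$$x_s=-\frac{i\dot\theta_s}{2W_s}|s,\tilde e_s\rangle.$$

The second accounts for nuclear spin flips:

$$y_s=-\sum_{s'\ne s}|s'\rangle\,(h_{s'}+e_{s'}-e_s-E_s)^{-1}V_{s's}|\tilde g_s\rangle.$$

For the nearly degenerate pair ↑↓, ↓↑, the inverse is restricted to $|\tilde e_{s'}\rangle$. Both corrections vanish before and after the pulse. By the timing condition, the $\psi_s(T)$ realize an exact CZ gate up to $z$ rotations.

The correction $x_s$ is nonzero only on the ramps, where $|x_s|\le m_s$. The root mean square (rms) of $m_s$ over $s$ is below $1.52\times10^{-3}$.

The denominators in $y_s$ exceed 697 kHz for single flips and 69 kHz for double flips. Therefore $|y_s|\le k\Omega/2$, where

$$k=6.6\times10^{-5}\ \text{kHz}^{-1}\ge\left[\frac{t_1^2+t_2^2}{697^2}+\frac{t_1^2t_2^2}{69^2}\right]^{1/2}\text{kHz}^{-1}.$$

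We also have $|\dot\theta_s|\le|\dot\Omega|/\Delta_s$ and $|\dot E_s|\le|\dot\Omega|/2$. Differentiating each term of $y_s$ then gives

$$|\dot y_s|\le\Big(1+\frac{26}{52.5}+\frac{26}{69}\Big)\frac{k|\dot\Omega|}2\le k|\dot\Omega|.$$

**Coherent residual.** Up to a phase,

$$\dot\psi_s+iH\psi_s=\dot x_s+\dot y_s+iV(x_s+y_s)+if_s,$$

where $f_s$ is the flip-flop term omitted from $y_s$. It vanishes for ↑↑ and ↓↓. For the other two states,

$$|f_s|=\frac\Omega2t_1t_2\sin\frac{\theta_s+\theta_{s'}}2\le\frac{\Omega^2}4t_1t_2\Big(\frac1{\Delta_{\uparrow\downarrow}}+\frac1{\Delta_{\downarrow\uparrow}}\Big).$$

On each ramp the coefficient of $x_s$ jumps from zero, varies monotonically, and jumps back. Over both ramps its total variation is at most $4m_s$. The rotation of $|\tilde e_s\rangle$ adds at most $m_s\max\theta_s\le0.5\,m_s$. Table IV collects all contributions.

| Term | Bound on its time integral | rms over $s$ |
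|---|---|---|
| $\dot x_s$ | $4.5\,m_s$ | 0.00684 |
| $\dot y_s$ | $2k\Omega_0$ | 0.00344 |
| $Vx_s$ | $0.0534\,m_s\Omega_0t_r/2$ | 0.00200 |
| $Vy_s$ | $0.0534\,k\int(\Omega^2/4)\,dt$ | 0.00435 |
| $f_s$ | $t_1t_2(\Delta_{\uparrow\downarrow}^{-1}+\Delta_{\downarrow\uparrow}^{-1})\int(\Omega^2/4)\,dt$, for two states | 0.00794 |

*Table IV. Upper bounds on the contributions to $R_s$. Their sum shows that the rms of $R_s$ is below 0.025.*

**Scattering.** Using $\tan(\theta_s/2)=\Omega/(\Delta_s+W_s)$, direct evaluation gives

$$\big|L|s,\tilde g_s\rangle\big|^2\le\frac{\Gamma\Omega^2}4\left[(k_s-\Delta_c^{-1})^2+\frac{1-U_0^2+c^2}{\Delta_s^2}\right].$$

We average the bracket over $s$. Since $k_s$ is monotonic in $\Omega$, Table III bounds the first term by 10.95 MHz$^{-2}$ on the plateau and 13.86 MHz$^{-2}$ on the ramps. The second term is at most $0.0314\times193.1\le6.07$ MHz$^{-2}$. The time integral is therefore at most

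$$1.25\times0.013^2\times(0.96\times17.1+0.2\times20)<0.0657^2.$$

The corrections $x_s$ and $y_s$ are orthogonal, and $|L|\le1.172\sqrt\Gamma$. They add at most

$$1.172\,\big[1.25\,(0.6\times1.52^2+1.16\times0.86^2)\times10^{-6}\big]^{1/2}<0.002$$

to the square root of this integral. The mean of $\ell_s$ is thus below $0.068^2$.

**Total error.** All the pointwise bounds above are symmetric in time. We apply Eq. (C1) to each $s$ and average, using the Cauchy–Schwarz inequality for the middle term. This gives

$$\left|\frac14\sum_s\langle\psi_s(T)|\varphi_s(T)\rangle\right|^2\ge1-0.068^2-\sqrt2\,(0.025)(0.068)-2(0.025)^2>1-0.0083.$$

The ancilla starts in $|g\rangle$ with probability at least $1-\bar n$. Trajectories with jumps contribute non-negatively to the fidelity. Hence

$$\varepsilon\le0.0083+\Gamma'T+\bar n\le0.0092+3\bar n,$$

which is Eq. (7). ∎
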